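# Infinite-server networks with shot-noise and self-exciting input: the exact law and a necessary and sufficient stability test

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koops, Boxma and Mandjes found the joint transform, at one finite time, of the queue lengths and arrival rates in a feedforward infinite-server network with shot-noise input. We extend their formula to arbitrary routing, several times and self-exciting arrivals. Our main result decides when the law has a proper limit at infinite time. It is an explicit integral test, necessary and sufficient, for arbitrary sojourn times and nonincreasing kernels. It covers shots of infinite mean and critical, possibly reducible, excitation, and it does not assume regular variation. One special case proves a stationarity threshold for critical Hawkes processes that Sornette recently derived heuristically.

## 1. Introduction

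### Previous results

The main theorem of Koops, Boxma and Mandjes [1, Theorem 4.6] gives $E[z^{N(t)}e^{-s\cdot\Lambda(t)}]$ for $t<\infty$. Here $N$ is the queue-length vector of a feedforward network and $\Lambda$ is an exponentially decaying shot-noise arrival rate.

Later work widened the class of inputs. Boxma, Kella and Mandjes [2] treat more general Cox input. Dassios and Zhao [3] combine shot noise with self-excitation. Hawkes-fed queues are analysed in [4, 5]. The most general transform results I know are the fixed-point theorems of Karim, Laeven and Mandjes [6] and of Baars, Laeven and Mandjes [7]. The latter allows sojourn-dependent excitation and also treats Markovian routing with loops. The stationary theory in [4–7] assumes subcritical excitation and external input of finite mean.

Necessary and sufficient stability tests are known in Markovian settings. These include Galton–Watson processes with immigration [9, 10], branching Markov processes [11], and batch queues with exponential service [12]. For critical non-Markovian models there are limit theorems under regular variation, such as [13, 14].

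The closest stability result is due to Sornette [15]. He considers a one-type critical Hawkes process with kernel of order $t^{-1-\alpha}$ and mark tail of order $y^{-1-\beta}$, where $0<\beta<1$. He obtains stationarity for $\alpha>1+\beta$. He predicts that the true threshold is $\alpha>\beta$, and that finite-variance marks give instability also under long memory. He labels both predictions heuristic.

### What is new

Theorem 1 contains [1, Theorem 4.6]. It allows loops, dependent service times, random shot shapes, excitation that depends on a job's whole route, and any number of observation times. Its proof is the cluster method of [8], as used in [5–7], so only its scope is new.

Theorem 2 is the main contribution. It characterises when the formula extends to $t=\infty$, with no Markov, subcriticality, irreducibility or regular-variation assumption. Corollary 3 proves both of Sornette's predictions for nonincreasing kernels and settles the boundary cases. It also shows that a queue can be unstable although its input has a stationary version and its service times have finite mean.

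## 2. Model and results

Let $V$ be a finite set of nodes, and let $1,\dots,d$ be job types. Each job of type $i$ carries an independent mark $(X,H)$ with law $P_i$.

* The vector $X(t)\in\mathbb N_0^V$ counts the servers the job occupies at age $t$. This can describe any routing, including loops and simultaneous service at several nodes.
* The job creates type-$j$ jobs at Poisson rate $H_j(t)\ge0$ at age $t$. We assume $E_i\int_0^TH_j<\infty$ for all $T$.

Shots occur at Poisson rate $\nu$ and carry i.i.d. responses $R=(R_1,\dots,R_d)$, which are nonnegative and a.s. locally integrable. A shot creates type-$j$ jobs at Poisson rate $R_j(t)$ at age $t$. Type-$j$ jobs also arrive at a baseline Poisson rate $\lambda_j\ge0$.

All random functions are jointly measurable and finite. We set $X(t)=0$ for $t<0$ and $H(t)=R(t)=0$ for $t\le0$. The system starts empty at time $0$. Writing $a$ for the arrival time of a job or shot,

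$$N(t)=\sum_{\rm jobs}X(t-a),\qquad \Lambda(t)=\lambda+\sum_{\rm shots}R(t-a)+\sum_{\rm jobs}H(t-a).$$

A *family* is a shot or a baseline job together with all its descendants.

### The exact law

Fix $t_1,\dots,t_n\in[0,T]$, $z_k\in[0,1]^V$ and $s_k\in[0,\infty)^d$. Write $z^X=\prod_vz_v^{X_v}$, with $0^0=1$. For $F:[0,T]\to[0,1]^d$ put

$$\mathcal L_a(R,F)=\sum_ks_k\cdot R(t_k-a)+\int_a^TR(t-a)\cdot F(t)\,dt .$$

**Theorem 1.** *The system*

$$F_i(a)=1-E_i\Big[e^{-\mathcal L_a(H,F)}\prod_kz_k^{X(t_k-a)}\Big]\tag{1}$$

*has a unique measurable solution $F:[0,T]\to[0,1]^d$, and iteration converges to it geometrically. Moreover,*

$$E\prod_kz_k^{N(t_k)}e^{-s_k\cdot\Lambda(t_k)}=\exp\Big(-\sum_ks_k\cdot\lambda-\int_0^T\Big(\lambda\cdot F(a)+\nu E\big[1-e^{-\mathcal L_a(R,F)}\big]\Big)da\Big).\tag{2}$$

When $H=0$, (1) is an explicit formula. Take also $\lambda=0$, $n=1$ and $R_j(t)=B_je^{-r_jt}$. One type per tandem gives model (M1) of [1, Theorem 4.6]. A single type that enters all tandems at once gives (M2).

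For $n=1$ and $t_1=T$, the integrand in (2) depends only on the age $T-a$. We denote it by $\Theta_{z,s}(T-a)$.

### The stability test

Call $\Phi:[0,\infty)\to[0,\infty)$ *admissible* if it is concave, nondecreasing, zero exactly at $0$, and

$$\lim_{\theta\downarrow0}\ \sup_{0<x\le1}\frac{\Phi(\theta x)}{\Phi(x)}=0 .$$

We make three assumptions.

**(A1)** $X(t)\ne0$ exactly when $0\le t<S$, where $S$ is the job's total sojourn time. The tail $G_i(t)=P_i(S>t)$ satisfies $G_i(0)>0$.

**(A2)** Under $P_i$ we have $H_j=Y_{ij}h_{ij}$, and shots have $R_j=B_jk_j$. Here $h_{ij}$ and $k_j$ are nonincreasing probability densities on $(0,\infty)$, and $m_{ij}=EY_{ij}<\infty$.

**(A3)** Each $\Psi_j(x)=\nu E(1-e^{-xB_j})$ is admissible or identically zero.

The variables $X,Y_{i1},\dots,Y_{id}$ may be arbitrarily dependent, and so may $B_1,\dots,B_d$. Assumption (A3) holds if $EB_j<\infty$. It also holds if $B_j$ has a regularly varying tail of any negative index.

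Put $\Phi_j(x)=\lambda_jx+\Psi_j(x)$. Draw an edge $i\to j$ when $m_{ij}>0$. Discard the types that cannot be reached from a type with $\Phi_j\not\equiv0$, since they never occur. A *class* is a strongly connected component of the remaining graph. Let $\rho_\Gamma$ be the spectral radius of $(m_{ij})_{i,j\in\Gamma}$.

Let $\chi(y)=e^{-y}-1+y$. For a class $\Gamma$ with $\rho_\Gamma\le1$, define

$$w_\Gamma(x)=(1-\rho_\Gamma)x+\sum_{i,j\in\Gamma}E\chi(xY_{ij}),$$

$$\mu_\Gamma(t)=\sum_{i,j\in\Gamma,\ i\to j}\int_0^\infty\min(s/t,1)\,h_{ij}(s)\,ds,$$

$$u_\Gamma(t)=\sup\{x\in(0,1]:w_\Gamma(x)\le x\mu_\Gamma(t)\},\qquad\sup\emptyset=0 .$$

The function $w_\Gamma$ is a convex increasing bijection of $[0,\infty)$. Starting from the classes with no outgoing edges, define

$$v_\Gamma=u_\Gamma+w_\Gamma^{-1}\Big(\sum_{i\in\Gamma}\Big[G_i+\sum_{j:\,i\to j}h_{ij}+\sum_{j\notin\Gamma:\,i\to j}v_j\Big]\Big),\qquad v_i:=v_\Gamma\quad(i\in\Gamma).\tag{3}$$

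These functions are nonincreasing. Computing them requires only scalar inversions, and no integral equation has to be solved.

**Theorem 2.** *Assume (A1)–(A3), and consider the condition*

$$\rho_\Gamma\le1\ \text{ for every class }\Gamma,\qquad\text{and}\qquad\sum_j\int_1^\infty\Phi_j\big(k_j(t)+v_j(t)\big)\,dt<\infty.\tag{4}$$

*If (4) holds, the network is stable: $(N(t),\Lambda(t))$ converges in law to a finite limit, $N(t)$ converges in total variation, and*

$$E\,z^{N(\infty)}e^{-s\cdot\Lambda(\infty)}=\exp\Big(-s\cdot\lambda-\int_0^\infty\Theta_{z,s}(t)\,dt\Big).\tag{5}$$

*If (4) fails, the network is unstable: $\sum_vN_v(t)\to\infty$ in probability.*

*If all $m_{ij}=0$, assumption (A3) is not needed.*

Below, $\asymp$ means that the ratio is bounded between positive constants.

**Corollary 3.**

**(a)** *The model of [1], with $\nu>0$, arbitrary routing and arbitrary shots, is stable if and only if, for every $j$,*

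$$E\log^+B_j<\infty\quad\text{and}\quad\int_0^\infty E\min\{1,B_jG_j(t)\}\,dt<\infty .$$

**(b)** *In a stable network, every class with $\rho_\Gamma=1$ satisfies $\int_0^1x/w_\Gamma(x)\,dx<\infty$. This fails if $P(Y_{ij}>y)=O(y^{-2})$ for all $i,j\in\Gamma$, and in particular if these marks have finite variance.*

**(c)** *Suppose there is a single class, it has $\rho=1$, and the shots $B_j$ and densities $h_{ij}$ have finite means. Then stability is equivalent to*

$$\int_0^1\frac{x\,dx}{w(x)}<\infty\quad\text{and}\quad\int_1^\infty w^{-1}\Big(\sum_iG_i(t)+\sum_{i\to j}h_{ij}(t)\Big)dt<\infty .$$

**(d)** *Take one type with $EY=1$ and exponential $k$. Suppose that, at infinity, $P(Y>y)\asymp y^{-1-\beta}$, $h(t)\asymp t^{-1-\alpha}$ and $G(t)\asymp t^{-\gamma}$, and that $\Phi(x)\asymp x^\eta$ at zero. Here $0<\beta<1$ and $0<\eta\le1$, and bounded sojourn times count as $\gamma=\infty$. Then stability is equivalent to*

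$$\eta>\beta\quad\text{and}\quad\eta\min(1+\alpha,\gamma)>1+\beta .$$

**(e)** *Suppose the only edges are $i\to i$ and $i\to i+1$, with $m_{ii}=1$ and $P(Y_{ii}>y)\asymp y^{-1-\beta}$, where $0<\beta<1$. Let all kernels and sojourn times be exponential, and let finite-mean input enter at type 1. Then stability is equivalent to $\beta(1+\beta)^{d-1}<1$.*

The first integral in (c) is the Foster–Williamson condition [9]. The second is the additional condition imposed by memory and general service times.

For a constant sojourn time, $N(t)$ counts the arrivals in a fixed window. Thus (b), together with (d) for $\eta=1$ and $\gamma=\infty$, proves the classification predicted in [15] for nonincreasing kernels. The boundary case $\alpha=\beta$ is unstable.

Now take $\eta=1$, $\alpha>\beta$ and $1<\gamma\le1+\beta$. The input has a stationary version and $ES<\infty$, yet the queue is unstable.

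## 3. Proof of Theorem 1

By dominated convergence, choose $\sigma$ such that

$$\sum_j\int_0^Te^{-\sigma t}E_iH_j(t)\,dt\le\tfrac12\qquad\text{for every }i.$$

Give weight $e^{-\sigma t}$ to a descendant born $t\le T$ time units after a given job. The expected weight of generation $n$ is at most $2^{-n}$. So a job has finitely many descendants by time $T$. A shot has finitely many children by then, and hence $N$ and $\Lambda$ are finite.

Let $1-F_i(a)$ be the expected factor that a type-$i$ job arriving at $a$, together with its descendants, contributes to the product in (2). Given the job's mark, its children form Poisson processes and start independent copies of the same construction. The exponential formula for Poisson processes gives (1). For a shot at $a$, it gives the expected factor $Ee^{-\mathcal L_a(R,F)}$. Applying it to the Poisson process of families gives (2).

Finally, $|e^{-x}-e^{-y}|\le|x-y|$ for $x,y\ge0$. So the right side of (1) is a $\frac12$-contraction in the norm $\max_i\sup_ae^{-\sigma(T-a)}|F_i(a)|$. ∎

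## 4. Preliminaries for Theorem 2

Positive constants $c,C$ depend only on the model and on parameters already fixed. They may change from line to line. Convolution is over $[0,t]$.

Let $q_i(t)$ be the probability that a type-$i$ job arriving at time $0$, or one of its descendants, is present at time $t$. Taking $z=0$ and $s=0$ in (1) gives

$$q_i(t)=1-E_i\Big[1_{\{S\le t\}}\exp\Big(-\sum_jY_{ij}x_{ij}(t)\Big)\Big],\qquad x_{ij}=h_{ij}*q_j\in[0,1].\tag{6}$$

The reduction of stability to the integrability of such probabilities is standard, and is also the starting point of [15]. The task is to compare $q_i$ with $v_i$.

The $x_{ij}$ are continuous, so the $q_i$ are right-continuous. By (6) and the concavity of $x\mapsto E(1-e^{-xY_{ij}})$,

$$G_i\le q_i\le G_i+\sum_jm_{ij}x_{ij},\qquad q_i\ge c\,x_{ij}\quad\text{if }i\to j.\tag{7}$$

### Convolutions and dyadic averages

Let $k$ be a nonincreasing probability density and let $\varphi\ge0$. With $c=\int_0^1k>0$, we have, for $t\ge1$ and $0\le a<b$,

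$$k*\varphi(t)\ge k(t)\int_0^1\varphi,\qquad k*\varphi(t)\ge c\inf_{[t-1,t)}\varphi,\qquad\int_a^{b+1}k*\varphi\ge c\int_a^b\varphi.\tag{8}$$

If $\varphi$ is bounded and integrable, then $k*\varphi(t)\to0$. To see this, approximate $k$ in $L^1$ by bounded functions of compact support.

An admissible $\Phi$ is subadditive. It satisfies $\Phi(Cx)\le C\Phi(x)$ for $C\ge1$, and $\Phi(x)\ge\Phi(1)\min(x,1)$. Define

$$[\varphi]_n=2^{-n}\int_{2^n}^{2^{n+1}}\varphi,\qquad\langle\varphi\rangle_\Phi=\sum_{n\ge0}2^n\Phi([\varphi]_n).$$

Jensen's inequality gives $\int_1^\infty\Phi(\varphi)\le\langle\varphi\rangle_\Phi$. For nonincreasing $\varphi$, the two quantities are finite together. For bounded $\varphi$,

$$\langle\varphi\rangle_\Phi<\infty\ \text{ and }\ \int_1^\infty\Phi(k)<\infty\quad\Longrightarrow\quad\langle k*\varphi\rangle_\Phi<\infty.\tag{9}$$

Indeed, $\varphi$ is then integrable, and splitting it at $2^{n-1}$ gives

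$$[k*\varphi]_n\le\|\varphi\|_1k(2^{n-1})+[\varphi]_{n-1}+[\varphi]_n.$$

### Notation for one class

Fix a class $\Gamma$ and drop it from the notation. An edge is *internal* if both its ends lie in $\Gamma$. Put $w_{ij}(x)=E\chi(xY_{ij})$. For $i\in\Gamma$ let

$$W_i(t)=1-1_{\{S\le t\}}\exp\Big(-\sum_{j\notin\Gamma}Y_{ij}x_{ij}(t)\Big),\qquad f_i=E_iW_i .$$

Then, with the second relation obtained as in (7),

$$q_i=1-E_i\Big[(1-W_i)\exp\Big(-\sum_{j\in\Gamma}Y_{ij}x_{ij}\Big)\Big],\qquad f_i\asymp G_i+\sum_{j\notin\Gamma:\,i\to j}x_{ij}.\tag{10}$$

The function $\chi$ is convex, $\chi(0)=0$, and $\chi(y)/y^2=\int_0^1(1-s)e^{-sy}ds$ is decreasing. Hence, for at most $d$ nonnegative numbers $y_j$,

$$\sum_j\chi(y_j)\le\chi\Big(\sum_jy_j\Big)\le d\sum_j\chi(y_j).\tag{11}$$

Dominated convergence gives $w_{ij}(x)=o(x)$ as $x\downarrow0$.

Now suppose $\rho\le1$. The same properties of $\chi$ give

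$$\theta^2w(x)\le w(\theta x)\le\theta w(x)\qquad(0\le\theta\le1),\tag{12}$$

and likewise for each $w_{ij}$. Thus $\varepsilon(x):=w(x)/x$ is positive and nondecreasing, $\varepsilon(2x)\le2\varepsilon(x)$, and $\varepsilon(0+)=1-\rho$. Also $w^{-1}$ is concave and $w^{-1}(\theta x)\le\sqrt\theta\,w^{-1}(x)$. It follows that $\Phi\circ w^{-1}$ is admissible whenever $\Phi$ is.

Let $h$ be the sum of the $h_{ij}$ over internal edges. Put

$$\bar h_{ij}(t)=\int_t^\infty h_{ij},\qquad\bar h(t)=\int_t^\infty h,\qquad y(t)=w^{-1}(h(t)),$$

$$u^{(K)}(t)=\sup\{x\in(0,1]:\varepsilon(x)\le K\mu(t)\}.$$

Then $\mu(t)=t^{-1}\int_0^t\bar h$ and $u=u^{(1)}$. The next lemma shows that the constant $K$ does not matter.

**Lemma 4.** *Suppose $\int_1^\infty y<\infty$. For any $\kappa,K>0$ there is $L\ge1$ such that $u^{(K)}(Lt)\le u^{(\kappa)}(t)+y(t)$ for all large $t$.*

*Proof.* The definition of $\mu$ gives $\mu(Lt)\le\mu(t)/L+\bar h(t)$. With $L=\max(1,2K/\kappa)$,

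$$K\mu(Lt)\le\max\{\kappa\mu(t),\,2K\bar h(t)\}.$$

It remains to show, for large $t$, that $\varepsilon(x)\le2K\bar h(t)$ implies $x\le y(t)$. If $y(t)=0$, then $\bar h(t)=0$ and there is no such $x>0$. Otherwise,

$$\bar h(t)=\int_t^\infty w(y(s))\,ds\le\varepsilon(y(t))\int_t^\infty y .$$

So $2K\bar h(t)<\varepsilon(y(t))$ for large $t$, and monotonicity of $\varepsilon$ finishes the proof. ∎

## 5. The upper bound

**Proposition 5.** *Suppose every class has spectral radius at most 1. If $\Phi$ is admissible and $\int_1^\infty\Phi(v_\Gamma)<\infty$, then $\langle q_i\rangle_\Phi<\infty$ for all $i\in\Gamma$.*

*Proof.* We induct over the classes in the order used in (3), for all admissible $\Phi$ simultaneously.

Put $\widetilde\Phi=\Phi\circ w^{-1}$ and $f=\sum_{i\in\Gamma}f_i$. Each term $\varphi$ inside the brackets in (3) satisfies $\int_1^\infty\widetilde\Phi(\varphi)<\infty$. The induction hypothesis, (9) and (10) therefore give $\langle f\rangle_{\widetilde\Phi}<\infty$. Also $\int_1^\infty\Phi(y)<\infty$, so Lemma 4 applies.

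Set $\phi_n=[f]_{n-1}+[f]_n+[f]_{n+1}$. We have shown that, for every $K$,

$$\sum_{n\ge2}2^n\Big(\Phi(w^{-1}(\phi_n))+\Phi(y(2^{n-2}))+\Phi(u^{(K)}(2^n))\Big)<\infty.\tag{13}$$

Since $\Phi(x)\ge c\min(x,1)$, (13) also holds with the identity in place of $\Phi$.

**Step 1: a balance inequality on dyadic blocks.** Let $\ell$ be a positive left Perron vector of $(m_{ij})_{i,j\in\Gamma}$ with $\sum_i\ell_i=1$. Put

$$p=\sum_{i\in\Gamma}\ell_iq_i,\qquad A_n=[p]_n\le1,\qquad Q_n=\int_0^{2^n}p .$$

By (10) and (11),

$$q_i+\sum_{j\in\Gamma}w_{ij}(x_{ij})\le\sum_{j\in\Gamma}m_{ij}x_{ij}+f_i .$$

Take $2^n\ge d$, $T\in[2^{n-1},2^n]$ and $J=[T,2^{n+2}]$. Multiply by $\ell_i$, sum over $i$, and integrate over $J$. The values of the $q_j$ on $J$ contribute at most $\rho\int_Jp$ to the convolution terms. Hence

$$(1-\rho)\int_Jp+\sum_{i,j\in\Gamma}\ell_i\int_Jw_{ij}(x_{ij})\le\int_Jf+C\int_0^Tp(s)\int_Jh(t-s)\,dt\,ds.\tag{14}$$

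We first bound the left side from below. Fix an internal edge $i\to j$. Every type of $\Gamma$ can be reached from $j$ in at most $d-1$ steps. Applying (7) and the last inequality of (8) along these paths gives

$$\int_{2^n}^{2^{n+2}}x_{ij}\ge c\,2^nA_n.$$

By Jensen's inequality and (12), the left side of (14) is at least $c\,2^nw(A_n)$.

On the right side, the inner integral is at most $2^{n+2}h(2^{n-2})$ when $s<2^{n-2}$. For the remaining $s$ it is at most $\bar h(T-s)$. The average of $1_{\{T>s\}}\bar h(T-s)$ over $T\in[2^{n-1},2^n]$ is at most $2\mu(2^n)$. Averaging (14) over $T$ therefore gives

$$w(A_n)\le C_1\Big(\phi_n+Q_nh(2^{n-2})+\mu(2^n)(A_{n-1}+A_{n-2})\Big).\tag{15}$$

**Step 2: a contracting recursion.** Choose $0<\theta\le1/12$ such that $\Phi(\theta x)\le\Phi(x)/12$ on $[0,1]$. Put $K=2C_1/\theta$.

If $A_n>\theta(A_{n-1}+A_{n-2})$ and $A_n>u^{(K)}(2^n)$, then

$$C_1\mu(2^n)(A_{n-1}+A_{n-2})\le\tfrac12K\mu(2^n)A_n\le\tfrac12w(A_n),$$

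so this term can be absorbed into the left side of (15). In every case,

$$A_n\le\theta(A_{n-1}+A_{n-2})+u^{(K)}(2^n)+C_2w^{-1}(\phi_n)+C_2(1+Q_n)\,y(2^{n-2}).\tag{16}$$

Choose $n_0$ large enough that (16) holds for $n\ge n_0$ and $C_2\sum_{n\ge n_0}2^ny(2^{n-2})\le1/4$. Multiply (16) by $2^n$ and sum over $n_0\le n\le n_1$. Using (13) for the identity,

$$Q_{n_1+1}\le C+\big(6\theta+\tfrac14\big)Q_{n_1+1}\le C+\tfrac34Q_{n_1+1},$$

with $C$ independent of $n_1$. Thus $(Q_n)$ is bounded.

Now apply $\Phi$ to (16), multiply by $2^n$, and sum again. Subadditivity and (13) give

$$\sum_{n\le n_1}2^n\Phi(A_n)\le C+\tfrac12\sum_{n\le n_1}2^n\Phi(A_n).$$

Hence $\langle p\rangle_\Phi<\infty$. Since $q_i\le p/\ell_i$, the proof is complete. ∎

## 6. The lower bound

**Proposition 6.** *Suppose every $q_i$ is integrable. Then every class has spectral radius at most 1, and there are $c,L>0$ such that $q_i(t)\ge c\,v_i(Lt)$ for all $i$ and all large $t$.*

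*Proof.* Integrability gives $x_{ij}(t)\to0$ and $G_i(t)\to0$. By (7), $q_i(t)\to0$.

**Positivity.** Suppose $\Gamma$ has an internal edge. Then $\min_{i\in\Gamma}q_i$ is bounded away from zero on every bounded interval.

Near zero this follows from $q_i\ge G_i$. Suppose it holds on every compact subinterval of $[0,T)$. Each $i\in\Gamma$ has an internal edge $i\to j$, and $x_{ij}(T)>0$ because $h_{ij}>0$ near zero. By (7) and continuity of $x_{ij}$, the property extends beyond $T$.

**No class has $\rho>1$.** Suppose otherwise, and choose $\delta>0$ with $(1-\delta)\rho>1$. By (10), (11) and $w_{ij}(x)=o(x)$, we have $q_i\ge(1-\delta)\sum_{j\in\Gamma}m_{ij}x_{ij}$ on some half-line $[T,\infty)$. Integrating against a left Perron vector $\ell$ gives

$$\int_T^\infty\sum_i\ell_iq_i\ge(1-\delta)\rho\int_T^\infty\sum_i\ell_iq_i .$$

The integral is finite and positive, which is a contradiction.

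**Reduction to one class.** Suppose the lower bound holds, with constant $L_0$, for all classes downstream of $\Gamma$. Define the nonincreasing functions

$$g_i(t)=G_i(t)+\sum_{j\notin\Gamma:\,i\to j}\big(h_{ij}(t)+v_j(L_0t)\big),\qquad g=\sum_{i\in\Gamma}g_i .$$

By (8) and (10), $f_i(t)\ge cg_i(t)$ for large $t$. It suffices to find $\kappa>0$ such that

$$q_i(t)\ge c\Big(u^{(\kappa)}(t)+w^{-1}\big(h(t)+g(t)\big)\Big)\qquad(i\in\Gamma,\ t\text{ large}).\tag{17}$$

Indeed, (17) implies $\int_1^\infty y<\infty$. Lemma 4 and (3) then give the lower bound for $\Gamma$.

**The case $\rho<1$.** Here $w^{-1}(x)\le Cx$. Also $u^{(\kappa)}(t)=0$ for large $t$, because $\mu(t)\to0$.

By (7), (8) and $q_i\ge f_i$, the function $q_i$ is eventually at least $cg_i$, and at least $ch_{ij}$ whenever $i\to j$. By (7) and (8), a nonincreasing eventual lower bound for $q_j$ passes, up to a constant, to $q_i$ whenever $i\to j$. Strong connectivity gives (17).

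**The case $\rho=1$.** All indices now lie in $\Gamma$. Let $\zeta$ be a right Perron vector with $0<\zeta_i\le1$. Put

$$p_i=q_i/\zeta_i,\qquad\Pi_{ij}=m_{ij}\zeta_j/\zeta_i .$$

The matrix $\Pi$ is stochastic and irreducible.

Fix $i$, $t$ and $b>0$. Suppose that $0\le\xi_j\le\min\{b,\,h_{ij}*p_j(t)\}$ for each internal edge $i\to j$. We claim that, for a constant $C_0\ge1$,

$$p_i(t)\ge(1-C_0\varepsilon(b))\sum_j\Pi_{ij}\xi_j,\tag{18}$$

$$p_i(t)\ge\sum_j\Pi_{ij}\xi_j+f_i(t)/e-C_0w(b).\tag{19}$$

To prove these, let $Z=\sum_{j:\,i\to j}Y_{ij}\zeta_j\xi_j$. By (10),

$$q_i(t)\ge EZ-E\chi(Z)+E[W_i(t)e^{-Z}].$$

Here $EZ=\zeta_i\sum_j\Pi_{ij}\xi_j$, and (11) gives $E\chi(Z)\le d\,\varepsilon(b)\sum_{j:\,i\to j}\xi_j$. This proves (18). For (19), use $W_ie^{-Z}\ge W_i/e-\chi(Z)$. This inequality is immediate for $Z\le1$, and follows from $\chi(1)=1/e$ for $Z>1$.

*Step 1: the kernel tail is negligible.* We show that

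$$\bar h(T)=o\big(\varepsilon(y(T))\big)\qquad(T\to\infty).\tag{20}$$

If $h(T)=0$, the left side vanishes. Otherwise take $T$ large and put

$$b=y(T),\qquad\varphi_j=\min(p_j,b)\,1_{(T,\infty)},\qquad c_0=\min\Big\{1,\min_j\int_0^1p_j\Big\}.$$

For $t>T$ and an internal edge $i\to j$,

$$h_{ij}*p_j(t)\ge\xi_j:=h_{ij}*\varphi_j(t)+c_0h_{ij}(t),$$

and $\xi_j\le b+h(T)=(1+\varepsilon(b))b\le2b$.

Let $\vartheta=C_0\varepsilon(2b)$. For large $T$ we have $\varepsilon(b)\le\vartheta\le1/2$, so $(1-\vartheta)\xi_j\le b$. Applying (18) at level $2b$ gives

$$\varphi_i(t)\ge(1-\vartheta)\sum_j\Pi_{ij}\big(h_{ij}*\varphi_j(t)+c_0h_{ij}(t)\big)\qquad(t>T).$$

Let $\pi$ be the stationary law of $\Pi$, and put $I=\sum_i\pi_i\int\varphi_i$. Integration gives $I\ge(1-\vartheta)(I+c\bar h(T))$. Hence $\bar h(T)\le CI\varepsilon(b)$. Since the $p_i$ are integrable, $I\to0$ as $T\to\infty$. This proves (20).

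*Step 2: first passage below a small level.* Define

$$\tau=\tau(b)=\inf\{t\ge0:\min_ip_i(t)\le b\}.$$

This time is finite. By right-continuity, $p_{i_0}(\tau)\le b$ for some $i_0$. Positivity gives $\tau\to\infty$ as $b\downarrow0$. Also $b\tau\le2\int_{\tau/2}^\tau p_i\to0$.

We prove that, for all small $b$,

$$\bar h(\tau)\le\varepsilon(b),\qquad h(\tau)+g(\tau)\le Cw(b).\tag{21}$$

Put $\psi_j=p_j-b$, which is positive on $[0,\tau)$. For $1\le s\le\tau$ and small $b$, (8) gives

$$h_{ij}*\psi_j(s)\ge\tfrac12c_0h_{ij}(s).\tag{22}$$

We have $\bar h_{ij}(s)-\bar h_{ij}(\tau)\le\tau h_{ij}(s)$ and $b\tau\to0$. Therefore, for small $b$,

$$h_{ij}*p_j(s)=b(1-\bar h_{ij}(s))+h_{ij}*\psi_j(s)\ge b(1-\bar h_{ij}(\tau))+\tfrac12h_{ij}*\psi_j(s).$$

Apply (19) at level $2b$ with

$$\xi_j=b(1-\bar h_{ij}(\tau))+\min\{b,\tfrac12h_{ij}*\psi_j(s)\}.$$

Writing $\Delta=4C_0w(b)+b\bar h(\tau)$, we obtain

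$$\psi_i(s)+\Delta\ge\sum_j\Pi_{ij}\min\{b,\tfrac12h_{ij}*\psi_j(s)\}+f_i(s)/e\qquad(1\le s\le\tau).\tag{23}$$

Note that $0<\Delta=o(b)$.

Suppose $\psi_i(s)\le K\Delta$ for a fixed $K$ and some $s\in[1,\tau]$. For small $b$, no minimum in (23) with $\Pi_{ij}>0$ can equal $b$. So $f_i(s)\le C\Delta$, and $h_{ij}*\psi_j(s)\le C\Delta$ for each internal edge $i\to j$. The last bound has two consequences:

* By (22), $h_{ij}(s)\le C\Delta$.
* By (8), some $s'\in[s-1,s)$ satisfies $\psi_j(s')\le C\Delta$.

Start from $\psi_{i_0}(\tau)\le0$ and follow paths of length at most $d-1$. For every $i$ we obtain $s_i\in[\tau-d,\tau]$ with $\psi_i(s_i)\le C\Delta$. Thus $g_i(s_i)\le C\Delta$, and $h_{ij}(s_i)\le C\Delta$ on internal edges. Since $g_i$ and $h_{ij}$ are nonincreasing,

$$h(\tau)+g(\tau)\le C\big(w(b)+b\bar h(\tau)\big).\tag{24}$$

If $y(\tau)\le b$, then (20) gives $\bar h(\tau)=o(\varepsilon(b))$. If $y(\tau)>b$, then (20) and (24) give

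$$w(y(\tau))=h(\tau)\le Cw(b)+o(1)\,w(y(\tau)).$$

In this case $w(y(\tau))\le Cw(b)$, so $\varepsilon(y(\tau))\le C\varepsilon(b)$, and again $\bar h(\tau)=o(\varepsilon(b))$. Substituting in (24) proves (21).

*Step 3: the passage cannot happen too early.* We prove that, for small $b$,

$$\mu(\tau(b))\le C\varepsilon(b).\tag{25}$$

Let $\delta_i=(2b-p_i)^+$, which vanishes before $\tau(2b)$. For $s\ge\tau(2b)$, apply (19) at level $2b$ with

$$\xi_j=h_{ij}*\min(p_j,2b)(s)=2b(1-\bar h_{ij}(s))-h_{ij}*\delta_j(s).$$

By (21), $\bar h(s)\le\varepsilon(2b)$ for these $s$. It follows that, for all $s\ge0$,

$$\delta_i(s)\le\sum_j\Pi_{ij}\,h_{ij}*\delta_j(s)+Cw(b).\tag{26}$$

Consider a Markov chain with matrix $\Pi$ in which a step $i\to j$ takes an independent time with density $h_{ij}$. Let $T_n$ be the time of its $n$th step, with $T_0=0$.

From any starting state, each internal edge is used in the first $d$ steps with probability at least $c$. Since $1-e^{-x}\ge\frac12\min(x,1)$, we get $Ee^{-T_d/t}\le1-c\mu(t)$ from every starting state. Hence

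$$\sum_{n\ge0}P(T_n\le t)\le e\sum_{n\ge0}Ee^{-T_n/t}\le C/\mu(t).$$

Iterate (26). The remainder after $n$ iterations is at most $2bP(T_n\le t)$, which tends to zero. So $\delta_i(t)\le Cw(b)/\mu(t)$. Since $\delta_{i_0}(\tau(b))\ge b$, this proves (25).

*Conclusion.* For large $t$, take $b=p_i(t)$. This is positive and small, and $\tau(b)\le t$. By (21), (25) and monotonicity,

$$h(t)+g(t)\le Cw(b),\qquad\mu(t)\le C\varepsilon(b).$$

The first inequality gives $w^{-1}(h(t)+g(t))\le C'b$. With $\kappa=1/(2C)$, the second gives $u^{(\kappa)}(t)\le b$. This is (17). ∎

## 7. Proofs of Theorem 2 and Corollary 3

### Proof of Theorem 2

Write $\Theta=\Theta_{0,0}$. Then

$$\Theta=\lambda\cdot q+\nu E\Big[1-\exp\Big(-\sum_jB_j\,k_j*q_j\Big)\Big]\asymp\sum_j\big(\lambda_jq_j+\Psi_j(k_j*q_j)\big).\tag{27}$$

**Condition (4) is equivalent to $\int_0^\infty\Theta<\infty$.** Assume (4). If $\lambda_j>0$, Proposition 5 with the identity function shows that $q_j$ is integrable. If $\Psi_j\not\equiv0$, Proposition 5 with $\Psi_j$, followed by (9) and Jensen's inequality, shows that $\Psi_j(k_j*q_j)$ is integrable. So $\Theta$ is integrable.

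Conversely, suppose $\Theta$ is integrable. A nonzero $\Psi_j$ is at least $cx$ on $[0,1]$, so $q_j$ is integrable whenever $\Phi_j\not\equiv0$. By (7), integrability passes from $q_i$ to $q_j$ when $i\to j$. Hence all $q_j$ are integrable.

Proposition 6 now gives $\rho_\Gamma\le1$ for every class, and $q_j(t)\ge cv_j(Lt)$ for large $t$. By (8), $k_j*q_j(t)\ge c(k_j(t)+v_j(Lt))$ for large $t$. Then (27), subadditivity and a change of variable give (4). This direction does not use (A3).

If all $m_{ij}=0$, then $q_j=v_j=G_j$. Condition (4) makes each $G_j$ integrable, and

$$k_j*G_j(t)\le\|G_j\|_1k_j(t/2)+G_j(t/2).$$

So in this case the first direction does not need (A3) either.

**Queue lengths.** Start families on the whole real line. Then $(N(t),\Lambda(t)-\lambda)$ has the law of the contribution at time $0$ of the families started in $[-t,0]$. This contribution increases with $t$.

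The number of families with a job present at time $0$ is Poisson with mean $\int_0^\infty\Theta$. If the mean is infinite, the total queue length tends to infinity in probability. If it is finite, the contribution to $N$ is a.s. finite and eventually constant. This gives convergence in total variation.

**Intensities.** Suppose $\int\Theta<\infty$, and choose $\delta>0$ with $\min_iG_i(\delta)>0$. For one family and an age $t>\delta$, let $D_t$ be the event that it has an arrival during $(t-\delta,t]$.

Given its type, the first such job has a mark independent of the earlier history. It is therefore present at $t$ with probability at least $\min_iG_i(\delta)$. So

$$P(D_t)\le C\,P(\text{the family has a job present at age }t).$$

Let $\Lambda^\circ$ be the total intensity contributed at age $t$ by the family's shot, if any, and by its jobs that arrived by age $t-\delta$. Given these and their marks, their children in $(t-\delta,t]$ form a Poisson process. Its mean is at least $\delta\Lambda^\circ$, because the kernels are nonincreasing. Hence $E(1-e^{-\delta\Lambda^\circ})\le P(D_t)$.

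Outside $D_t$, the family's whole intensity equals $\Lambda^\circ$. Therefore

$$E\min\{1,\text{family intensity at age }t\}\le C\,P(\text{the family has a job present at age }t).$$

Integrating against the Poisson intensity of families gives at most $C\int\Theta<\infty$. By Campbell's theorem, the total intensity at time $0$ is a.s. finite. This proves joint convergence, and letting $T\to\infty$ in (2) gives (5). ∎

### Proof of Corollary 3

**(a)** Here $v_j=G_j$ and $\Psi_j(x)\asymp E\min(1,xB_j)$. Also $\int_0^\infty E\min(1,B_je^{-r_jt})\,dt$ is finite exactly when $E\log^+B_j$ is.

**(b)** In a stable network all $q_i$ are integrable, so Proposition 6 makes $u_\Gamma$ integrable. By Fubini's theorem,

$$\int_1^\infty u(t)\,dt=\int_0^1\operatorname{Leb}\{t\ge1:\varepsilon(x)\le\mu(t)\}\,dx.\tag{28}$$

A critical class has $\mu(t)\ge c/t$ for $t\ge1$. Hence $\int_0^1dx/\varepsilon(x)<\infty$. Since $\chi(y)\asymp\min(y,y^2)$, the stated tail bound gives $\varepsilon(x)\le Cx\log(e/x)$ on $(0,1]$, and the integral then diverges.

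**(c)** Now $\mu(t)\asymp1/t$. By (28), $u$ is integrable exactly when $1/\varepsilon$ is integrable at zero. Each nonzero $\Phi_j$ is comparable to $x$ near zero, so (4) reduces to the two stated conditions.

**(d)** We have $w(x)\asymp x^{1+\beta}$ near zero. The function $\mu(t)$ has order $t^{-\alpha}$, $t^{-1}\log t$ or $t^{-1}$, according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. By (3),

$$v(t)\asymp\mu(t)^{1/\beta}+t^{-\min(1+\alpha,\gamma)/(1+\beta)}.$$

So $v^\eta$ is integrable at infinity exactly when $\eta\min(\alpha,1)>\beta$ and $\eta\min(1+\alpha,\gamma)>1+\beta$. Since $\eta\le1$, the second condition already implies $\eta\alpha>\beta$.

**(e)** By (3), $v_d\asymp t^{-1/\beta}$ and $v_i\asymp t^{-1/\beta}+v_{i+1}^{1/(1+\beta)}$. Hence $v_1\asymp t^{-1/(\beta(1+\beta)^{d-1})}$, and (4) gives the claim. ∎

## 8. Scope of the assumptions

Assumption (A3) cannot simply be dropped when there is self-excitation. Take one type with $0<m<1$ and $\nu>0$. Let $h$, $k$ and $G$ have bounded support, and let $E\log^+B=\infty$. Then $k+v$ vanishes eventually, so (4) holds.

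However, for small $\delta$, (7) gives $q(t)\ge c\inf_{[t-\delta,t-\delta/2]}q$ for $t\ge\delta$. Hence $q(t)\ge ce^{-Ct}$, and (27) gives $\int\Theta=\infty$. The network is unstable.

Theorem 1 covers general random kernels. Theorem 2 makes no claim about kernels outside (A2).
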